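\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Sample compression and hold-out]{Characterizing the complexity of density estimation by sample compression and hold-out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been conjectured that every learnable class of densities admits a sample compression scheme small enough to account for its sample complexity. We settle this question for the Hellinger and total variation distances. A class that can be estimated within Hellinger distance $\varepsilon$ from $D/\varepsilon^2$ observations, for all $\varepsilon$, has schemes of size $O(D\log(1/\varepsilon))$. A hold-out based on robust tests gives the converse up to a logarithmic factor, and a local version of the result applies to arbitrary classes and rates. In total variation the conjecture is false: the worst-case size is $D/\varepsilon$, up to a logarithm. We deduce the price of passing from an arbitrary class to its mixtures with $k$ components. Up to logarithms, the sample complexity becomes $kD/\varepsilon^2$ in Hellinger distance and $kD/\varepsilon^3$ in total variation, and neither bound can be improved. The previous general bound was $kD/\varepsilon^4$.
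\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent random variables with values in a measurable space $\XX$ and common density $s$ with respect to a known $\sigma$-finite measure $\mu$. Given a class $\F$ of densities, we want to know which feature of $\F$ determines the number of observations needed to estimate $s\in\F$. Errors are measured by the Hellinger distance $h$ or the total variation distance $d$,
$$h^2(f,g)=\frac12\int\big(\sqrt f-\sqrt g\big)^2\dd\mu,\qquad d(f,g)=\frac12\int|f-g|\dd\mu .$$

The classical answer is metric entropy. \citet{LeCam} and \citet{Birge} bounded the Hellinger risk by means of local covering numbers, and \citet{YB} obtained matching lower bounds under additional assumptions, such as the equivalence of Hellinger and Kullback--Leibler losses. Entropy cannot be the answer in general: Gaussian distributions with an unrestricted mean are easy to estimate but are not totally bounded. Finding a measure of complexity valid for all classes is an open problem of \citet{Dia}. \citet{LB} proved that no combinatorial dimension of the usual kind can play this role.

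Another candidate is sample compression. In classification, compression schemes are sufficient for learning \citep{LW} and also necessary \citep{MY}. The notion was transferred to densities by \citet{ABHLMP}. A class has a scheme of size $\kappa$ if each of its elements can be approximately reconstructed from $\kappa$ well-chosen sample points and bits. If the points are chosen among $m$ observations and the accuracy is $\varepsilon$, then about $m+\kappa/\varepsilon^2$ observations suffice for estimation. Schemes are moreover stable under mixing, which led these authors to the nearly optimal sample complexity of Gaussian mixtures. They asked whether compression is also necessary.

One may always keep the whole sample, so the content of the question is quantitative. The conjecture, as recorded by \citet{BN}, is that every learnable class has a \emph{tight} scheme. A class that is learnable from $D/\varepsilon^2$ observations should thus have a scheme of size about $D$. To our knowledge, no general bound better than the trivial $D/\varepsilon^2$ was available. \citet{BBCKS} related compression to private learning with public data, and \citet{BBKL} showed that learnability does not imply the stronger property of robust compression. See \citet{Afzali} for recent consequences of learnability in the private setting.

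The same gap appears for mixtures. When $\F$ is robustly learnable in total variation from $D/\varepsilon^2$ observations, \citet{ABM} learn its mixtures with $k$ components from $O(k\log k\,D/\varepsilon^4)$ observations. The better bounds that we know of rely on some structure of $\F$, such as a small scheme or a finite Vapnik--Chervonenkis dimension, or on the particular form of the components \citep{ABHLMP,Lec,CL}.

Our starting point is the selection rule of \citet{Sart}, which builds on the tests of \citet{Baraud}; see also \citet{BBS}. This rule chooses among countably many arbitrary candidates, which may come from a preliminary sample. A candidate described with $\Delta$ bits costs $\Delta/n$ in squared Hellinger risk, without any assumption on $s$. We show that this exchange of bits for risk can be reversed: an estimator with risk $\eta$ based on $n$ observations improves a rough approximation of $s$ by means of only about $n\eta$ points and bits.

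The conjecture therefore holds for $h$, up to logarithmic factors. A local form of compression then characterizes the sample complexity of an arbitrary class, up to logarithms and the cost of estimating one real parameter. For $d$, we show that schemes of size $O(D/\varepsilon)$ always exist and that this is optimal up to a logarithm, which disproves the conjecture in its original setting. Finally, applying the selection rule to mixtures of decoded densities gives the optimal general rates for mixtures under both losses, again up to logarithms. These results concern sample sizes only. We make no claim about computation time.

Section~\ref{S2} constructs the schemes and compares them with the minimax risk. Section~\ref{S3} treats mixtures and the total variation loss. All proofs are gathered in Section~\ref{S4}.

We close with some notation. The space $\mathbb L^1(\mu)$ is assumed separable, and $\D$ is the set of probability densities, with its Borel $\sigma$-field. We fix an enumerated countable dense subset $\D_0$ of $\D$ that is stable under rational convex combinations. The letter $\ell$ stands for either $h^2$ or $d$. In both cases $\ell$ is jointly convex, and
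\begin{equation}\label{tri}
h^2\le \ell\le 1,\qquad \ell(f,f'')\le 2\ell(f,f')+2\ell(f',f'').
\end{equation}
We put $\varphi(x)=x$ if $\ell=h^2$ and $\varphi(x)=\sqrt x$ if $\ell=d$, and we write $\ell(s,\F)=\inf_{f\in\F}\ell(s,f)$. The sample complexity $n_\ell(\eta)$ of $\F$ is the smallest $n\ge1$ for which some estimator based on $n$ observations satisfies $\sup_{s\in\F}\E[\ell(s,\hat s)]\le\eta$. It is infinite if there is no such $n$. The letters $c,C$ denote positive universal constants whose values may vary.

\section{Compression and hold-out}\label{S2}

\subsection{Compression schemes and main theorem}
A \emph{message} $\m=(z,b)$ consists of a finite sequence $z$ of points of $\XX$ and a finite binary word $b$. Its size $|\m|$ is the sum of their lengths. It is \emph{drawn from} a sample if every term of $z$ belongs to this sample. A \emph{decoder} is a measurable map $\Phi$ from messages to $\D_0$.

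We say that $\F$ admits a \emph{$(\kappa,m,\eta)$-scheme} for $\ell$ if there is a decoder $\Phi$ with the following property. For every $s\in\F$, with probability at least $2/3$, some message $\m$ drawn from $(X_i)_{i\le m}$ satisfies
$$|\m|\le\kappa\qquad\text{and}\qquad \ell(s,\Phi(\m))\le\eta .$$
The message may depend on $s$, whereas the decoder may not. This is the non-robust definition of \citet{ABHLMP}, except that their decoders take values in $\F$. Replacing each output by a nearly closest element of $\F$ shows that this difference only changes $\eta$ by a constant factor.

Consider now arbitrary estimators $\tilde s_1,\tilde s_2,\dots$, where $\tilde s_j$ uses $n_j$ observations. For $J\ge0$, set
\begin{gather*}
\G_J=\big\{s\in\D,\ \E[\ell(s,\tilde s_j)]\le 2^{-j}\ \text{for all } 1\le j\le J\big\},\\
M_J=\sum_{j=1}^J n_j,\qquad \Gamma_J=\sum_{j=1}^J\big(1+2^{-j}n_j\big).
\end{gather*}
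In the definition of $\G_J$, the observations have density $s$. Note that $\G_0=\D$ and $M_J\le 2^J\Gamma_J$.

\begin{thm}\label{T1}
There is a decoder $\Phi$ such that, for all $J\ge0$ and $s\in\G_J$, some message $\m$ drawn from $(X_i)_{i\le M_J}$ satisfies
$$\E[\ell(s,\Phi(\m))]\le 49\cdot 2^{-J}\qquad\text{and}\qquad \E|\m|\le C\,\Gamma_J .$$
In particular, for $J\ge1$, $\G_J$ admits a $(C\Gamma_J,\,M_J,\,294\cdot2^{-J})$-scheme.
\end{thm}

\noindent\textbf{Remarks.} Each estimator contributes its sample size \emph{multiplied by its risk}. The reason is the following. Suppose that the decoder already knows a density $g$ with $h^2(s,g)\le\eta$. Among $n$ new observations, only $O(n\eta)$ fall in the set $\{s>4g\}$, and we transmit them. The others can be imitated by artificial observations with density $g$, at the price of a change of measure of order $e^{Cn\eta}$. A packing argument turns this price into $O(n\eta)$ bits. The idea of paying for a change of measure in bits comes from channel simulation \citep{HJMR}. Here, the transmitted points remove any need for a finite Kullback--Leibler divergence, and the packing removes the shared randomness.

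\subsection{Hold-out}
We return from messages to estimators by selection. Let $S\subset\D$ be at most countable, and let $\Delta\ge1$ be a function on $S$ with $\sum_{f\in S}e^{-\Delta(f)}\le1$. Two candidates are compared through
$$T(f,f')=\frac1n\sum_{i=1}^n\frac{\sqrt{f'}-\sqrt f}{\sqrt{f+f'}}(X_i)+\frac12\int\sqrt{f+f'}\,\big(\sqrt{f'}-\sqrt f\big)\dd\mu ,$$
with $0/0=0$. The selected density minimizes, up to $1/n$, the criterion
$$f\mapsto\sup_{f'\in S}\big\{T(f,f')-L\Delta(f')/n\big\}+L\Delta(f)/n ,$$
where $L$ is a suitable universal constant.

\begin{prop}\label{Sel}
Let $n\ge4$. There is a universal constant $c_0\ge1$ such that the selected density $\hat s$ satisfies, for all $s\in\D$ and $\xi>0$,
\begin{equation}\label{dev}
\P\Big[h^2(s,\hat s)\le c_0\inf_{f\in S}\Big\{h^2(s,f)+\frac{\Delta(f)+\xi}{n}\Big\}\Big]\ge1-e^{-\xi}.
\end{equation}
Moreover, for each of the two losses, there is an estimator $\hat s\in S$ such that, for all $s\in\D$,
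\begin{equation}\label{exp}
\E[\ell(s,\hat s)]\le C\inf_{f\in S}\big\{\ell(s,f)+\varphi(\Delta(f)/n)\big\}.
\end{equation}
\end{prop}

This proposition is not new. For $\ell=h^2$, it is Theorem~1 of \citet{Sart} with a constant explanatory variable. For $\ell=d$, it is a weighted form of the method of \citet{Yat} and \citet{DL}, whose short proof we include. We apply it to the densities decoded from a preliminary sample. Together with Theorem~\ref{T1}, this yields the following equivalence.

\begin{thm}\label{T2}
Let $\F\subset\D$, $\ell=h^2$ and $\eta\in(0,1/2]$.
\begin{enumerate}
\item[(i)] If $n_{h^2}(\eta')\le D/\eta'$ for all $\eta'\in[\eta,1]$, then $\F$ admits a
$$\big(CD\log(1/\eta),\ 2D/\eta,\ C\eta\big)\text{-scheme}.$$
\item[(ii)] If $\F$ admits a $(\kappa,m,\eta)$-scheme with $\kappa,m\ge1$, then
$$n_{h^2}(C\eta)\le C\,(m+\kappa/\eta)\log(2m/\eta).$$
\end{enumerate}
\end{thm}

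Feeding the scheme of (i) into (ii) gives back the sample size $D/\eta$, up to logarithmic factors and a constant factor in the accuracy. The scheme is therefore tight. As $D$ may depend on $\eta$, nonparametric rates are covered too. The logarithm in (i) cannot be removed. Indeed, when $\XX=\{0,1\}$ there are at most $5^\kappa$ messages of size at most $\kappa$, while about $\eta^{-1/2}$ balls are needed to cover the Bernoulli distributions.

\subsection{Minimax rates over arbitrary classes}
Part (i) of Theorem~\ref{T2} involves all accuracies coarser than $\eta$, because a message has to locate $s$ within the whole class. We now localize. For $j\ge1$, let $\kappa_j$ be the smallest integer $\kappa\ge1$ such that, for every $g\in\D_0$, the class
$$\big\{s\in\F,\ h^2(s,g)\le 4c_0\,2^{-j}\big\}$$
admits a $(\kappa,\,2^j\kappa,\,2^{-j})$-scheme for $h^2$. We set $\kappa_j=\infty$ if there is no such integer, and
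$$N(\eta)=\max\big\{2^j\kappa_j,\ 1\le j\le\log_2(1/\eta)\big\}.$$

\begin{thm}\label{T3}
For every class $\F\subset\D$ and every $\eta\in(0,1/2]$,
\begin{align*}
N(\eta)&\le C\big(n_{h^2}(\eta/300)+1/\eta\big),\\
n_{h^2}(C\eta)&\le C\,N(\eta)\log N(\eta)\,\log(1/\eta).
\end{align*}
\end{thm}

If messages could contain only bits, $\kappa_j$ would essentially be Le Cam's local entropy, and the second inequality would be the classical upper bound. That bound has no general converse. Theorem~\ref{T3} says that it acquires one as soon as messages may also contain observations. The term $1/\eta$ is the cost of estimating one real parameter, and matters only for classes that are easier than this.

\section{Mixtures}\label{S3}

\subsection{A general theorem for mixtures}
A message describing one component of a mixture can be found in the mixed sample without knowing the labels, since it is short enough for all possibilities to be tried. This observation is due to \citet{ABHLMP}. Theorem~\ref{T1} makes it available for any estimators $\tilde s_j$ of the components.

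\begin{thm}\label{T4}
Let $n\ge4$. There is an estimator $\hat s$, based on $2n$ observations, with the following property. Suppose that $s=\sum_{i=1}^k w_is_i$, where the $w_i$ are positive with sum $1$ and $s_i\in\G_{J_i}$ for some integers $J_i\ge0$. Then
$$\E[\ell(s,\hat s)]\le C\bigg[\sum_{i=1}^k w_i2^{-J_i}+\varphi\Big(\frac{\log n}{n}\sum_{i=1}^k(1+\Gamma_{J_i})\Big)\bigg].$$
The estimator depends neither on $k$ nor on the decomposition.
\end{thm}

\subsection{From components to mixtures}
Let $\F_k$ be the set of mixtures of at most $k$ elements of $\F$. For $D\ge1$, put $x_k=kD(\log n)/n$ and
$$r_k=\begin{cases}
x_k\log n&\text{if $\ell=h^2$ and $\beta=1$,}\\
x_k^{\beta}&\text{if $\ell=h^2$ and $0<\beta<1$,}\\
x_k^{1/3}&\text{if $\ell=d$ and $\beta=1/2$.}
\end{cases}$$

\begin{cor}\label{C1}
Consider one of these three cases. Suppose that, for every $m\ge1$, some estimator $\tilde s$ based on $m$ observations satisfies
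\begin{equation}\label{base}
\E[\ell(s,\tilde s)]\le (D/m)^\beta\qquad\text{for all } s\in\F .
\end{equation}
Then, for $n\ge4$, there is an estimator $\hat s$ based on $2n$ observations such that
$$\E[\ell(s,\hat s)]\le C_\beta\,(\alpha+r_{k})$$
whenever $s=(1-\alpha)f+\alpha q$ with $k\ge1$, $f\in\F_k$, $q\in\D$ and $\alpha\in[0,1]$.

If \eqref{base} is replaced by $\E[\ell(s,\tilde s)]\le a\,\ell(s,\F)+(D/m)^\beta$ for all $s\in\D$, then $\hat s$ can be chosen so that, for all $s\in\D$,
$$\E[\ell(s,\hat s)]\le C_\beta\inf_{k\ge1}\big\{a\,\ell(s,\F_k)+r_k\big\}.$$
Here $C_\beta$ depends only on $\beta$.
\end{cor}

In Hellinger loss, mixing therefore amounts to dividing the sample size by $k$, up to logarithms, whatever the class. The factor $k$ is needed, as is seen by taking for $\F$ the distributions on the integers with at most $D$ atoms. In total variation, the corollary improves the rate $n^{-1/4}$ of \citet{ABM} to $n^{-1/3}$, with a larger constant in front of the approximation term. We show next that this exponent is the right one.

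\subsection{The total variation loss}

\begin{thm}\label{T5}
Let $\ell=d$ and let $D\ge1$ be an integer. If $n_d(\eta)\le D/\eta^2$ for all $\eta\in(0,1]$, then $\F$ admits a $(CD/\eta,\,CD/\eta^2,\,\eta)$-scheme for all $\eta\in(0,1]$.

Conversely, there is a class $\F$ on a countable set with the following three properties.
\begin{enumerate}
\item[(i)] For every $n\ge1$, some estimator satisfies
$$\E[d(s,\hat s)]\le C\big(d(s,\F)+\sqrt{D/n}\big)\qquad\text{for all } s\in\D .$$
\item[(ii)] Whatever $m$, every $(\kappa,m,\eta)$-scheme for $\F$ with $\eta\le1/16$ satisfies
$$\kappa\ge\frac{D}{256\,\eta\log(D/\eta)} .$$
\item[(iii)] For $k\ge2$ and $n\ge kD$, every estimator based on $n$ observations satisfies
$$\sup_{s\in\F_k}\E[d(s,\hat s)]\ge c\,(kD/n)^{1/3}.$$
\end{enumerate}
\end{thm}

This class is learnable, even robustly, from $O(D/\eta^2)$ observations. Yet no scheme can certify a bound better than $D/\eta^3$, up to a logarithm. By (iii), two components are already enough to change the rate from $n^{-1/2}$ to $n^{-1/3}$.

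\section{Proofs}\label{S4}

\subsection{Proof of Theorem~\ref{T1}}
The theorem follows by iterating the next lemma.

\begin{lemma}\label{L1}
Let $\tilde s$ be an estimator based on $n$ observations, $\eta>0$ and $g\in\D_0$. There is a decoder $\Phi$ with the following property. For every $s\in\D$ such that $\E[\ell(s,\tilde s)]\le\eta$, some message $\m$ drawn from $X_1,\dots,X_n$ satisfies
$$\E[\ell(s,\Phi(\m))]\le49\eta\qquad\text{and}\qquad \E|\m|\le15+116\,n\,h^2(s,g).$$
The binary word of $\m$ is self-delimiting and specifies the number of points of $\m$.
\end{lemma}

\begin{proof}
\emph{The decoder.} Write $B(f,r)=\{f'\in\D,\ \ell(f,f')\le r\}$. Let $0\le k\le n$ and $z\in\XX^k$. Complete $z$ by $n-k$ independent variables with density $g$, permute the $n$ terms uniformly at random, and apply $\tilde s$. Call $\Pi_z$ the law of the result. It is a probability on $\D$ that does not depend on $s$.

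For integers $u,t\ge1$, go through $\D_0$ in order, and keep $f$ when
$$\Pi_z\big(B(f,u\eta)\big)\ge2^{-t}\quad\text{and}\quad \ell(f,f')>4u\eta\ \text{ for every $f'$ kept before}.$$
Let $\mathcal N(z,u,t)$ be the resulting list. By \eqref{tri}, the balls $B(f,u\eta)$ with $f$ in the list are disjoint, so the list has at most $2^t$ elements. By construction, for $f\in\D_0$,
\begin{equation}\label{net}
\Pi_z\big(B(f,u\eta)\big)\ge2^{-t}\quad\Longrightarrow\quad \ell\big(f,\mathcal N(z,u,t)\big)\le4u\eta .
\end{equation}
The list depends measurably on $z$, because each map $z\mapsto\Pi_z(B(f,u\eta))$ is measurable.

A message consists of $z$ and of a word that gives $k$, $u$ and $t$ in unary, followed by $t$ bits for a rank in $\mathcal N(z,u,t)$. Its size is $2k+u+2t+3$. The decoder returns the element with this rank. It returns $g$ on any other message.

\smallskip
\emph{Splitting $s$.} Fix $s$ and write $h=h(s,g)$. Let
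$$A=\{s\le4g\},\qquad p=\int_{A^c}s\dd\mu .$$
On $A^c$ we have $(\sqrt s-\sqrt g)^2\ge s/4$, hence
\begin{equation}\label{p}
p\le8h^2 .
\end{equation}
If $p<1$, let $s_A=s\mathbf 1_A/(1-p)$ and $\chi=\int s_A^2/g\dd\mu\ge1$. On $A$ we have $(s-g)^2\le9g(\sqrt s-\sqrt g)^2$, and $\int_Ag\dd\mu\ge1-p/4$. Therefore
\begin{align*}
\int_A\frac{s^2}{g}\dd\mu&=\int_A\frac{(s-g)^2}{g}\dd\mu+2(1-p)-\int_Ag\dd\mu\\
&\le1+18h^2 .
\end{align*}
Since $(1-p)\log(1/(1-p))\le p$, we obtain
\begin{equation}\label{chi}
(1-p)\log\chi\le18h^2+2p\le34h^2 .
\end{equation}
If $p=1$, we put $s_A=g$ and $\chi=1$, and \eqref{chi} still holds.

\smallskip
\emph{The message.} Let $Z$ be the subsequence of the observations that lie in $A^c$, and let $K$ be its length, so that $\E K=np$. Define $Q_z$ in the same way as $\Pi_z$, with $s_A$ in place of $g$. Given the positions and the values of the observations in $A^c$, the other observations are independent with density $s_A$. Hence $Q_Z$ is the conditional law, given $Z$, of $\tilde s$ applied to a uniformly permuted sample. Permuting does not change the law of the sample. It follows that
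$$\rho(z)=\int\ell(s,f)\,Q_z(\mathrm df)\qquad\text{satisfies}\qquad\E[\rho(Z)]\le\eta .$$

Choose $f_s\in\D_0$ with $\ell(s,f_s)\le\eta/2$, and set
$$u=1+\lceil4\rho(Z)/\eta\rceil,\qquad t=\lceil2+(n-K)\log_2\chi\rceil .$$
By \eqref{tri}, the ball $E=B(f_s,u\eta)$ contains $B(s,2\rho(Z))$. Markov's inequality thus gives $Q_Z(E)\ge1/2$. The likelihood ratio of the $n-K$ added variables has second moment $\chi^{n-K}$ under $g$. By the Cauchy--Schwarz inequality,
$$\tfrac14\le Q_Z(E)^2\le\chi^{n-K}\,\Pi_Z(E),$$
so that $\Pi_Z(E)\ge2^{-t}$. By \eqref{net}, the list $\mathcal N(Z,u,t)$ contains an element $f$ with $\ell(f_s,f)\le4u\eta$. Let $\m$ be the message that designates the first such element. Then $\ell(s,\Phi(\m))\le(1+8u)\eta$.

Finally, $\E u\le6$, and \eqref{p} and \eqref{chi} give
$$\E K\le8nh^2,\qquad \E t\le3+n(1-p)\log_2\chi\le3+50nh^2 .$$
Both inequalities of the lemma follow.
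\end{proof}

We now prove the theorem. Fix $g_0\in\D_0$, and split the observations into consecutive blocks of sizes $n_1,\dots,n_J$. For $j=1,\dots,J$, apply Lemma~\ref{L1} to the $j$-th block with $\tilde s=\tilde s_j$, $\eta=2^{-j}$ and $g=g_{j-1}$. Call $\m_j$ the message and $g_j$ the decoded density. This is legitimate conditionally on $g_{j-1}$, which takes countably many values and is independent of the $j$-th block.

We get $\E[\ell(s,g_j)]\le49\cdot2^{-j}$, which also holds for $j=0$. As $h^2\le\ell$,
$$\E|\m_j|\le15+116\,n_j\cdot49\cdot2^{-(j-1)}\le C\big(1+2^{-j}n_j\big).$$
Let $\m$ be obtained by concatenating the points of $\m_1,\dots,\m_J$ and concatenating their words. The decoder can recover $J$ and each $\m_j$ from $\m$, and then compute $g_1,\dots,g_J$ in turn. It returns $g_J$, or $g_0$ if the message is not of this form. This proves the first assertion.

By Markov's inequality, each of $\ell(s,g_J)$ and $|\m|$ exceeds six times the bound on its mean with probability at most $1/6$. This proves the second. \qed

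\subsection{Proof of Proposition~\ref{Sel}}
Only \eqref{exp} with $\ell=d$ needs a proof. Let $P_n$ be the empirical measure, $A_{f,f'}=\{f>f'\}$ and $p(f)=\sqrt{\Delta(f)/n}$. Define
$$\gamma(f)=\sup_{f'\in S}\Big\{\Big|P_n(A_{f,f'})-\int_{A_{f,f'}}f\dd\mu\Big|-p(f')\Big\},$$
and let $\hat s$ minimize $\gamma+p$ up to $1/n$. Put $x=\sqrt{\xi/n}$. By Hoeffding's inequality and a union bound, with probability at least $1-2e^{-\xi}$,
$$\Big|P_n(A_{f,f'})-\int_{A_{f,f'}}s\dd\mu\Big|\le p(f)+p(f')+x\qquad\text{for all } f,f'\in S .$$
On this event, $\gamma(f)\le d(s,f)+p(f)+x$ for all $f\in S$. With $A=A_{\hat s,f}$,
\begin{align*}
d(\hat s,f)&\le\Big|\int_A\hat s\dd\mu-P_n(A)\Big|+\Big|P_n(A)-\int_Af\dd\mu\Big|\\
&\le\gamma(\hat s)+p(\hat s)+d(s,f)+2p(f)+x\\
&\le2d(s,f)+4p(f)+2x+1/n .
\end{align*}
We conclude by the triangle inequality, integration in $\xi$, and $\Delta\ge1$. \qed

\subsection{Proof of Theorem~\ref{T2}}
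For (i), let $J\ge1$ satisfy $\eta\le2^{-J}<2\eta$. For $j\le J$, take $n_j=n_{h^2}(2^{-j})\le2^jD$ and estimators $\tilde s_j$ that attain the risk $2^{-j}$ on $\F$. Then $\F\subset\G_J$ and $M_J\le2D/\eta$. Since $D\ge n_{h^2}(1)=1$, we also have $\Gamma_J\le2DJ$. Theorem~\ref{T1} gives the result.

Part (ii) follows from the next lemma with $\xi=\log(2/\eta)$, as $h^2\le1$.

\begin{lemma}\label{L2}
Suppose that $\F$ admits a $(\kappa,m,\eta)$-scheme for $h^2$, where $\kappa,m\ge1$ are integers and $\eta\le1/2$. Let $\xi\ge1$. There is an estimator $\hat s\in\D_0$, based on at most
$$C\Big(m\xi+\frac{\kappa\log(m+3)+\xi}{\eta}\Big)$$
observations, such that $\P[h^2(s,\hat s)>2c_0\eta]\le2e^{-\xi}$ for all $s\in\F$.
\end{lemma}

\begin{proof}
Take $r=\lceil\xi\rceil$ blocks of $m$ observations. Let $S$ be the set of densities decoded from the messages of size at most $\kappa$ drawn from one of the blocks. A message from a given block can be written as a word of length $\kappa$ whose letters are the $m$ indices, the two bits and a blank. Hence $|S|\le r(m+3)^\kappa$. Moreover, $h^2(s,S)\le\eta$ with probability at least $1-3^{-r}\ge1-e^{-\xi}$.

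Give all candidates the weight $\Delta=\log r+\kappa\log(m+3)$. Conditionally on the blocks, apply \eqref{dev} to $\lceil(\Delta+\xi)/\eta\rceil\ge4$ new observations.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
For the first inequality, we may assume that $n=n_{h^2}(\eta/300)$ is finite. Let $2^{-j}\ge\eta$ and $g\in\D_0$. Apply Lemma~\ref{L1} with accuracy $2^{-j}/300$ to an estimator whose risk on $\F$ is at most $\eta/300$. If $s\in\F$ and $h^2(s,g)\le4c_02^{-j}$, then
$$\E[h^2(s,\Phi(\m))]\le2^{-j}/6,\qquad\E|\m|\le15+464\,c_0\,n2^{-j}.$$
Put $\kappa=\lceil6(15+464c_0n2^{-j})\rceil$. By Markov's inequality, $\Phi$ defines a $(\kappa,n,2^{-j})$-scheme for these densities, and $n\le2^j\kappa$. Thus $2^j\kappa_j\le2^j\kappa\le C(n+1/\eta)$.

For the second inequality, assume that $N=N(\eta)$ is finite. Let $J\ge1$ satisfy $\eta\le2^{-J}<2\eta$, so that $N\ge2^J$, and put $\xi=2\log N\ge1$. Start from any $g_0\in\D_0$. For $j=1,\dots,J$, let $g_j$ be the estimator of Lemma~\ref{L2}, computed on new observations, for the $(\kappa_j,2^j\kappa_j,2^{-j})$-scheme of the class
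$$\F^{(j)}=\big\{f\in\F,\ h^2(f,g_{j-1})\le4c_02^{-j}\big\}.$$
Each step uses at most $CN\log N$ observations.

Let $s\in\F$. We have $s\in\F^{(1)}$ because $h^2\le1$. If $s\in\F^{(j)}$, then $h^2(s,g_j)\le2c_02^{-j}$ with conditional probability at least $1-2/N^2$, and in that case $s\in\F^{(j+1)}$. Consequently,
$$\E[h^2(s,g_J)]\le2c_02^{-J}+2J/N^2\le(4c_0+4)\eta .$$
The total number of observations is at most $CJN\log N$. \qed

\subsection{Proof of Theorem~\ref{T4}}
Let $\Phi$ be the decoder of Theorem~\ref{T1}. Call \emph{description} a non-empty finite sequence of triples $(a_i,I_i,b_i)$, where $a_i\in\{1,\dots,n\}$, $I_i$ is a finite sequence in $\{1,\dots,n\}$, and $b_i$ is a binary word. We attach to it the density and the weight
$$\frac{\sum_ia_i\,\Phi(X_{I_i},b_i)}{\sum_ia_i}\qquad\text{and}\qquad\log(8n)\sum_i\big(1+|I_i|+|b_i|\big).$$
Let $S$ be the set of these densities, and let $\Delta(f)$ be the smallest weight of a description of $f$. The sum of $e^{-\text{weight}}$ over the descriptions with one triple equals
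$$n\sum_{\tau,t\ge0}n^\tau2^t(8n)^{-1-\tau-t}\le\frac18\cdot\frac87\cdot\frac43<\frac12 .$$
Summing over the number of triples gives $\sum_{f\in S}e^{-\Delta(f)}\le1$. We define $\hat s$ by applying \eqref{exp} to $X_{n+1},\dots,X_{2n}$, conditionally on $X_1,\dots,X_n$.

It remains to exhibit a good element of $S$. We may assume that $X_1,\dots,X_n$ are generated by first drawing independent labels with law $(w_i)$. Let $N_i$ be the number of labels equal to $i$, and let $J_i'$ be the largest $J\le J_i$ such that $M_J\le N_i$. Given the labels, the observations with label $i$ are independent with density $s_i\in\G_{J_i'}$. Theorem~\ref{T1} provides messages $\m_i$, drawn from these observations, such that $g_i=\Phi(\m_i)$ satisfies
$$\E[\ell(s_i,g_i)]\le49\,\E\big[2^{-J_i'}\big],\qquad\E|\m_i|\le C\Gamma_{J_i}.$$
If $J_i'<J_i$, then $N_i+1\le M_{J_i'+1}\le2^{J_i'+1}\Gamma_{J_i}$. As $N_i$ is binomial, $\E[w_i/(N_i+1)]\le1/n$. Therefore
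$$w_i\,\E\big[2^{-J_i'}\big]\le w_i2^{-J_i}+2\Gamma_{J_i}/n .$$

Let $a_i=\lceil nw_i\rceil$, $v_i=a_i/\sum_la_l$ and $f=\sum_iv_ig_i\in S$. Since $v_i\ge nw_i/(n+k)$, the total variation distance between $(v_i)$ and $(w_i)$ is at most $k/n$. By \eqref{tri}, convexity and $\ell\le d$,
$$\ell(s,f)\le2\sum_iw_i\ell(s_i,g_i)+2k/n .$$
Put $x=n^{-1}\log n\sum_i(1+\Gamma_{J_i})$. We have shown that
$$\E[\ell(s,f)]\le98\sum_iw_i2^{-J_i}+Cx,\qquad\E[\Delta(f)/n]\le Cx .$$
The theorem is trivial if $x>1$. Otherwise $x\le\varphi(x)$, and it follows from \eqref{exp} and the concavity of $\varphi$. \qed

\subsection{Proof of Corollary~\ref{C1}}
Under either assumption, the estimators satisfy
$$\E[\ell(s,\tilde s)]\le B(s)+(D/m)^\beta\qquad\text{for all } s\in\D ,$$
with $B=\mathbf 1_{\D\setminus\F}$ in the first case and $B=a\,\ell(\cdot,\F)$ in the second. Take $n_j=\lceil D2^{(j+1)/\beta}\rceil$. Then $s\in\G_J$ whenever $B(s)\le2^{-J-1}$. Moreover, $\Gamma_J\le CDJ$ if $\beta=1$, and $\Gamma_J\le C_\beta D2^{J(1/\beta-1)}$ if $\beta<1$.

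Let $s=\sum_{i=1}^kw_is_i$ and $J\ge0$. Let $J_i$ be the largest $j\in\{0,\dots,J\}$ such that $B(s_i)\le2^{-j-1}$, or $0$ if there is none. Then $s_i\in\G_{J_i}$ and $2^{-J_i}\le2^{-J}+4B(s_i)$. Theorem~\ref{T4} gives
$$\E[\ell(s,\hat s)]\le C\Big[\sum_iw_iB(s_i)+2^{-J}+\varphi\Big(\frac{k(1+\Gamma_J)\log n}{n}\Big)\Big].$$
We may assume that $x_k\le1$. We choose $2^{-J}$ within a factor $2$ of $1/n$, $x_k^\beta$ or $x_k^{1/3}$, according to the case, and obtain
\begin{equation}\label{mix}
\E[\ell(s,\hat s)]\le C_\beta\Big[\sum_iw_iB(s_i)+r_k\Big].
\end{equation}
The first assertion follows by treating $q$ as one more component, since $r_{k+1}\le2r_k$.

For the second, let $s\in\D$ and $f=\sum_{i=1}^kw_if_i$ with $f_i\in\F$. Put $\pi_i=w_if_i/f$ on $\{f>0\}$ and $\pi_i=w_i$ elsewhere. Let $w_i'=\int s\pi_i\dd\mu$, and let $s_i=s\pi_i/w_i'$ when $w_i'>0$. Then $s=\sum_iw_i's_i$. On $\{1,\dots,k\}\times\XX$, consider the densities
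$$P(i,\cdot)=s\pi_i,\qquad Q(i,\cdot)=f\pi_i=w_if_i,\qquad R(i,\cdot)=w_i'f_i .$$
We have $\ell(P,Q)=\ell(s,f)$. The loss $\ell(Q,R)$ is the loss between $(w_i)$ and $(w_i')$. These are the first marginals of $Q$ and $P$, so $\ell(Q,R)\le\ell(P,Q)$. By \eqref{tri},
$$\sum_iw_i'\,\ell(s_i,f_i)=\ell(P,R)\le4\ell(s,f).$$
Apply \eqref{mix} to this decomposition of $s$, and take the infimum over $f$ and $k$. \qed

\subsection{Proof of Theorem~\ref{T5}}
For the first assertion, take $n_j=n_d(2^{-j})\le4^jD$. Then $\Gamma_J\le3D2^J$ and $M_J\le2D4^J$. Apply Theorem~\ref{T1} with the smallest $J$ such that $294\cdot2^{-J}\le\eta$.

For the converse, let $\XX$ be the disjoint union of a point $0$ and of blocks $B_{j,i}$, $j,i\ge1$, with $|B_{j,i}|=D2^j$. Let $\mu$ be the counting measure. The class $\F$ consists of the uniform distributions $U_{j,i}$ on the blocks, and of the distributions
\begin{equation}\label{type2}
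(1-2^{-j})\delta_0+2^{-j}Q,\qquad Q\text{ a probability on }B_{j,i},\quad j,i\ge1 .
\end{equation}
We divide each block into pairs of points.

\smallskip
\emph{Proof of \textup{(i)}.} We may assume that $n\ge8$. Put $n'=\lfloor n/2\rfloor$. Let $\hat P$ be the empirical distribution of the first $n'$ observations. Let $\hat U$ be uniform on the block that contains $X_1$, and arbitrary if $X_1=0$.

If $f=U_{j,i}$, then $\P[X_1\notin B_{j,i}]\le d(s,f)$, so $\E[d(s,\hat U)]\le2d(s,f)$. If $f$ is of the form \eqref{type2}, then $\sum_x\sqrt{f(x)}\le1+\sqrt D$ by the Cauchy--Schwarz inequality. The function $\psi(y)=\min(y,\sqrt{y/n'})$ is non-decreasing and subadditive, and $\E(s(x)-\hat P(x))_+\le\psi(s(x))$. Hence
\begin{align*}
\E[d(s,\hat P)]&\le\sum_x\Big(\sqrt{f(x)/n'}+(s(x)-f(x))_+\Big)\\
&\le2\sqrt{D/n'}+d(s,f).
\end{align*}
It remains to select between $\hat P$ and $\hat U$ by \eqref{exp}, with $\Delta=1$ and the other observations.

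\smallskip
\emph{Proof of \textup{(ii)}.} Let $j\ge1$ satisfy $2^{-j}/16<\eta\le2^{-j}/8$, and put $M=D2^j$ and $N=M/2$. Each $a\in\{0,1\}^N$ chooses one point in each pair of $B_{j,1}$. Let $s_a$ be given by \eqref{type2}, with $Q$ uniform on the chosen points. Then $d(s_a,s_{a'})=2^{-j}H(a,a')/N$, where $H$ is the Hamming distance.

By Hoeffding's inequality, a Hamming ball of radius $N/4$ has at most $2^Ne^{-N/8}$ elements. There are therefore at least $e^{M/16}$ densities $s_a$ at mutual distances larger than $2^{-j}/4\ge2\eta$. Each of them must lie within $\eta$ of a density decoded from a message of size at most $\kappa$ with points in $B_{j,1}\cup\{0\}$. There are at most $(M+4)^\kappa$ such messages, so $\kappa\log(M+4)\ge M/16$. We conclude by noting that $M>D/(16\eta)$ and $M+4\le D/\eta$.

\smallskip
\emph{Proof of \textup{(iii)}.} Let $q=\lfloor k/2\rfloor$. Let $\varepsilon=2^{-j}$ be the largest power of $2$ such that $\varepsilon^3\le qD/(4n)$. As $n\ge kD$, we have $j\ge1$, and $\varepsilon\ge c(kD/n)^{1/3}$. The blocks $B_{j,1},\dots,B_{j,q}$ contain $N=qD/(2\varepsilon)$ pairs. For $a\in\{0,1\}^N$, let $Q_{i,a}$ be uniform on the points chosen by $a$ in $B_{j,i}$, and set
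$$s_a=\frac1{2q}\sum_{i=1}^q\Big(U_{j,i}+(1-\varepsilon)\delta_0+\varepsilon Q_{i,a}\Big)\in\F_k .$$
In each pair, the chosen point has mass $(1+2\varepsilon)/(4N)$ and the other has mass $1/(4N)$. Thus $d(s_a,s_{a'})=\varepsilon H(a,a')/(2N)$. When $H(a,a')=1$, we also have $h^2(s_a,s_{a'})\le\varepsilon^2/(4N)$. The total variation distance between the laws of the two samples is then at most
$$\sqrt{2nh^2(s_a,s_{a'})}\le\sqrt{n\varepsilon^3/(qD)}\le1/2 .$$

We finish with Assouad's argument. Given $\hat s$, let $\hat a$ minimize $a'\mapsto d(\hat s,s_{a'})$, so that $d(s_a,s_{\hat a})\le2d(s_a,\hat s)$. If $a$ is uniformly distributed, each coordinate of $\hat a$ is wrong with probability at least $1/4$. Therefore
$$\max_a\E[d(s_a,\hat s)]\ge\frac12\cdot\frac{\varepsilon}{2N}\cdot\frac N4=\frac{\varepsilon}{16}. \qed$$

\end{document}
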